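# A one-identity proof of the Liu–Wu theorem on sequential products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu answered a question of Gudder by proving that $A\circ B=A^{1/2+i}BA^{1/2-i}$ is a sequential product on the effects of a finite-dimensional Hilbert space. We derive their theorem from one trace identity, obtained by expanding a square. The proof uses only diagonalization and the basic properties of the trace. An independent appendix shows that the theorem is false in every infinite dimension.

## 1. The theorem and earlier proofs

Let $H$ be a complex Hilbert space and let $\mathcal E(H)=\{A:0\le A\le I\}$ be its set of effects. For a binary operation $\circ$ on $\mathcal E(H)$, write $A|B$ if $A\circ B=B\circ A$. Following Gudder and Greechie [1], call $\circ$ a *sequential product* if the following hold for all effects $A,B,C$.

- **(S1)** If $B+C\le I$, then $A\circ B+A\circ C=A\circ(B+C)\le I$.
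- **(S2)** $I\circ A=A$.
- **(S3)** If $A\circ B=0$, then $B\circ A=0$.
- **(S4)** If $A|B$, then $A|(I-B)$ and $A\circ(B\circ C)=(A\circ B)\circ C$.
- **(S5)** If $C|A$ and $C|B$, then $C|(A\circ B)$, and $C|(A+B)$ whenever $A+B\le I$.

Gudder [2] asked whether $A^{1/2}BA^{1/2}$ is the only example.

Fix $t\in\mathbb R$ and put $z=\frac12+it$. For $A\ge0$, define $A^z$ by functional calculus, with $0^z=0$, and set
$$A\circ B=A^zB(A^z)^*.\tag{1}$$

**Theorem 1 (Liu–Wu).** *If $\dim H<\infty$, then (1) is a sequential product on $\mathcal E(H)$ for every real $t$. If also $\dim H\ge2$, different values of $t$ give different products.*

The case $t=1$ is the main result of [3], Theorem 4.3 there. General $t$ appears in Remark 1 of that paper.

**Earlier proofs.** The difficulty is the implication
$$A\circ B=B\circ A\quad\Longrightarrow\quad AB=BA.\tag{2}$$

- For $t=0$ it is due to Gudder and Nagy [4] and holds in all dimensions. The usual proof uses the Fuglede–Putnam theorem; see, for example, [5].
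- Liu and Wu [3, Theorem 4.2] argue by induction over the eigenspaces of $A$. Each step uses the equality case of a norm estimate, a block triangular form and polynomial interpolation.
- The simplest proof I know in the literature is that of Shen and Wu [6, Lemma 3.3], who treat a larger family of products. They observe that $A^z(B^z)^*$ is normal. They invoke the Wiegmann–Kaplansky theorem on products of normal operators [7, 8] to see that $(B^z)^*A^z$ is normal too. They then apply the Fuglede–Putnam theorem to these two operators.

**What is new.** We obtain (2) directly from identity (3) below. This removes the induction of [3] and both of the theorems quoted in [6]. Singular effects need no separate treatment. The passage from (2) to the axioms is routine and essentially as in [3, 6]; we include it in full.

Expanding a squared commutator under a trace is a classical device. For $t=0$ our expansion is the familiar formula for the Wigner–Yanase skew information [9], and similar expansions are used for fixed points of quantum operations [10]. The observation here is that, for every $t$, its terms are exactly the two sequential products paired with $A$.

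Section 2 is the entire proof of Theorem 1. The appendix proves the following complement, which I have not found in the literature.

**Theorem 2.** *If $t\ne0$ and $\dim H=\infty$, then (2) fails, and (1) is not a sequential product.*

## 2. Proof of Theorem 1

For effects $A,B$, write $S=A^z$ and $T=B^z$, so that
$$A\circ B=SBS^*,\qquad B\circ A=TAT^*.$$
Since $|u^z|^2=u$ for $u\ge0$, we have
$$SS^*=S^*S=A,\qquad TT^*=T^*T=B.$$
As functions of $A$, the operators $S$ and $S^*$ commute with everything that commutes with $A$. The same holds for $T,T^*$ and $B$. Write $\|X\|_2^2=\operatorname{tr}(XX^*)$.

**Lemma.** *For all effects $A,B$,*
$$\boxed{\ \|AT-TA\|_2^2=2\operatorname{tr}\big(A\,(A\circ B-B\circ A)\big).\ }\tag{3}$$
*Hence $A|B$ if and only if $AB=BA$, and in that case $A\circ B=AB$.*

*Proof.* Expand:
$$(AT-TA)(AT-TA)^*=ABA+TA^2T^*-A(B\circ A)-(B\circ A)A.$$
Each of the first two terms has trace
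$$\operatorname{tr}(A^2B)=\operatorname{tr}(S^*ASB)=\operatorname{tr}\big(A(A\circ B)\big).$$
Taking traces therefore gives (3).

If $A|B$, then (3) shows that $A$ commutes with $T$. Taking adjoints, it commutes with $T^*$, and so with $TT^*=B$. Conversely, if $AB=BA$, then $A\circ B=SS^*B=AB$, and likewise $B\circ A=BA$. ∎

We now check the axioms. The operation maps effects to effects because $0\le SBS^*\le SS^*=A\le I$.

**(S1), (S2).** The expression $SBS^*$ is linear in $B$, and $I^z=I$.

**(S3).** With $N=ST^*$ we have
$$A\circ B=NN^*,\qquad B\circ A=N^*N.\tag{4}$$
Each of these vanishes exactly when $N=0$.

**(S4).** If $A|B$, then $A$ commutes with $B$ and hence with $I-B$, so $A|(I-B)$. Diagonalizing $A$ and $B$ simultaneously gives $(AB)^z=ST$. Therefore
$$A\circ(B\circ C)=(ST)C(ST)^*=(AB)\circ C=(A\circ B)\circ C.$$

**(S5).** If $C|A$ and $C|B$, then $C$ commutes with $A$ and $B$, hence with $SBS^*$ and $A+B$. Apply the Lemma.

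Finally, for $0<a\le1$ take
$$A=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad B=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},$$
padded with zeros if $\dim H>2$. The $(2,1)$ entry of $A\circ B$ is $\frac12a^{1/2+it}$, and this function of $a$ determines $t$. This proves Theorem 1. ∎

**Remark.** The same proof covers two more general settings.

1. Replace $A^z$ by $f_A(A)$, where $|f_A(u)|^2=u$ on the spectrum of $A$, and $f_A(A)f_B(B)$ is a unimodular multiple of $f_{AB}(AB)$ whenever $AB=BA$. The verification of the axioms is unchanged. This gives the sufficiency part of [6, Theorem 3.1].
2. Formula (1) defines a sequential product on the effects of any unital $C^*$-algebra with a faithful tracial state. The function $u^z$ is continuous on $[0,1]$, and the Gelfand representation replaces simultaneous diagonalization.

## Appendix. The theorem fails in infinite dimension

We prove Theorem 2. Nothing here is needed for Theorem 1. We use one standard result.

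**Graves' theorem** [11]. *If a $C^1$ map between real Banach spaces has surjective derivative at $p$, then it maps every neighbourhood of $p$ onto a neighbourhood of the image of $p$.*

Fix $t\neq0$. Formula (4) holds for positive operators in any dimension. We therefore look for noncommuting positive $A,B$ such that $A^z(B^z)^*$ is normal.

### Step 1. The spaces

On $\ell^2(\mathbb Z)$, let $Ue_n=e_{n+1}$. Let $P$ be the projection onto the coordinates $n<0$, and let $Q=I-P$. Then $PUQ=0$ and $PU^*Q\ne0$.

Let $\mathcal A$ and $\mathcal J$ be the spaces of matrices on which, respectively,
$$\|X\|_{\mathcal A}=\max\Big(\sup_m\sum_n|X_{mn}|,\ \sup_n\sum_m|X_{mn}|\Big),\qquad \|X\|_{\mathcal J}=\sum_{m,n}|X_{mn}|$$
are finite. The space $\mathcal A$ is a unital Banach $*$-algebra. By Schur's test it embeds continuously in the bounded operators. The space $\mathcal J$ is an ideal of $\mathcal A$, with
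$$\|XY\|_{\mathcal J},\ \|YX\|_{\mathcal J}\le\|X\|_{\mathcal A}\|Y\|_{\mathcal J}.$$

For $V\in\{P,U\}$, put
$$\mathcal A_V=\{X\in\mathcal A:[X,V]\in\mathcal J\},\qquad \|X\|=\|X\|_{\mathcal A}+\|[X,V]\|_{\mathcal J}.$$
Both are unital Banach $*$-algebras, by the Leibniz rule and the formula $[X,U^*]=-U^*[X,U]U^*$. The algebra $\mathcal A_P$ contains $P$ and $U$, and $\mathcal J$ embeds continuously in it.

Let $\mathcal K$ be the real Banach space of skew-adjoint elements of $\mathcal A_U$. Let $\mathcal V$ be the real Banach space of triples $v=(x,y,w)\in\mathcal A_P^3$ such that $x,y$ are self-adjoint and commute with $P$, while $w$ is skew-adjoint with $PwP=QwQ=0$.

### Step 2. The candidates

Put $\rho=e^{\pi/|t|}>1$ and $D=\rho P+Q$. For $v\in\mathcal V$, define the positive operators
$$A(v)=D^2e^x,\qquad B(v)=e^wD^{-2}e^ye^{-w}.$$
Since $\rho^{2it}=1$, we have
$$F(v):=A(v)^z\big(B(v)^z\big)^*=De^{zx}e^wD^{-1}e^{\bar zy}e^{-w}.$$
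Thus $F:\mathcal V\to\mathcal A_P$ is smooth and $F(0)=I$. Writing $c=PwQ$, so that $w=c-c^*$, its derivative $L=F'(0)$ is
$$Lv=zx+\bar zy+DwD^{-1}-w=\tfrac12(x+y)+it(x-y)+(\rho-1)(c+\rho^{-1}c^*).$$

Define the real-linear map
$$\Lambda:\mathcal A_P\to P\mathcal JQ,\qquad \Lambda X=P(X-\rho X^*)Q.$$
Then
$$\ker\Lambda\subseteq\operatorname{ran}L.\tag{5}$$
Indeed, since $t\ne0$, we can choose $x,y$ to match the diagonal blocks of any $X\in\mathcal A_P$. If $\Lambda X=0$, the choice $c=PXQ/(\rho-1)$ matches both off-diagonal blocks.

The operator $M=U+\rho U^*$ is normal and satisfies $M-\rho M^*=(1-\rho^2)U$. Hence $\Lambda M=0$. By (5), $M=Lv_0$ for some $v_0=(x_0,y_0,w_0)$, and
$$Pw_0Q=\frac{\rho}{\rho-1}\,PU^*Q\ne0.\tag{6}$$

### Step 3. The linearized equation

We claim that
$$(v,k)\mapsto Lv-[k,M]\quad\text{maps }\mathcal V\times\mathcal K\text{ onto }\mathcal A_P.\tag{7}$$
For $k\in\mathcal K$ we have $[k,M]^*=[k,M^*]$, so
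$$\Lambda[k,M]=(1-\rho^2)P[k,U]Q.$$
By (5), it suffices to solve $P[k,U]Q=R$ for any given $R\in P\mathcal JQ$.

We do this by summing translates, as in Friedrichs' method of similar operators [12]. Put $E=RU^*-UR^*\in\mathcal J$ and
$$k_{mn}=\sum_{j\ge0}E_{m-j,\,n-j}.$$
The matrix $k$ is skew-adjoint, and its absolute row and column sums are at most $\|E\|_{\mathcal J}$. Also $k-UkU^*=E$. Hence $[k,U]=EU\in\mathcal J$, so $k\in\mathcal K$. Since $R^*=QR^*$ and $PUQ=0$,
$$P[k,U]Q=R-PUR^*UQ=R.$$
This proves (7).

### Step 4. The counterexample to (2)

Define $\Psi:\mathbb R\times\mathcal V\times\mathcal K\to\mathcal A_P$ by
$$\Psi(\varepsilon,v,k)=\int_0^1F'(s\varepsilon v)v\,ds-e^kMe^{-k}.$$
The integral equals $(F(\varepsilon v)-I)/\varepsilon$ for $\varepsilon\ne0$, and $Lv$ for $\varepsilon=0$. The map $\Psi$ is smooth. For its second term, this follows from $e^kMe^{-k}=M+[e^k,M]e^{-k}$ and the boundedness of $X\mapsto[X,M]$ from $\mathcal A_U$ to $\mathcal J$.

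The map $(\varepsilon,v,k)\mapsto(\varepsilon,\Psi(\varepsilon,v,k))$ sends $(0,v_0,0)$ to $(0,0)$. Its derivative there is surjective by (7). Graves' theorem gives zeros $(\varepsilon_n,v_n,k_n)\to(0,v_0,0)$ of $\Psi$ with $\varepsilon_n\ne0$.

Put $A_n=A(\varepsilon_nv_n)$ and $B_n=B(\varepsilon_nv_n)$. Then
$$A_n^z(B_n^z)^*=I+\varepsilon_ne^{k_n}Me^{-k_n},$$
which is normal because $e^{k_n}$ is unitary. By (4), $A_n\circ B_n=B_n\circ A_n$.

On the other hand, since $x_0$ and $y_0$ commute with $D$,
$$\varepsilon_n^{-1}P[A_n,B_n]Q\ \longrightarrow\ P\big[D^2,[w_0,D^{-2}]\big]Q=(\rho^2-1)(1-\rho^{-2})\,Pw_0Q.$$
The limit is nonzero by (6), so $A_n$ and $B_n$ do not commute for large $n$. Fix such an $n$.

We have $(\lambda X)\circ(\mu Y)=\lambda\mu\,(X\circ Y)$ for $\lambda,\mu\ge0$. We may therefore rescale $A_n,B_n$ to be effects. Extending them by zero, we obtain in any infinite-dimensional $H$ effects $A,B$ with $A|B$ and $AB\ne BA$.

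### Step 5. Failure of (S4)

For this pair, $\lambda A\,|\,\mu B$ for all $\lambda,\mu\in[0,1)$. If (S4) held, two applications of it would give
$$(I-\lambda A)\circ(I-\mu B)=(I-\mu B)\circ(I-\lambda A).$$
Expand both sides by the binomial series and compare the coefficients of $\lambda\mu$:
$$zAB+\bar zBA=zBA+\bar zAB.$$
This says $2it\,[A,B]=0$, a contradiction. Theorem 2 is proved. ∎
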